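\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand\ff{{\mathbb F}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\E}{{\mathbb E}}

\begin{document}

\title{Lifted Codes and their List-Decoding Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study list decoding of lifted Reed-Solomon codes over a fixed field $\ff_q$ as the number of variables grows. Reed-Muller codes have bounded lists up to their minimum distance, but for lifted codes the best known radius was the Johnson radius. We prove that the lift of the Reed-Solomon code of degree $D$ has bounded lists at every radius below $1-D/(q-1)$. This is within $1/q$ of the minimum distance, and the loss of $1/q$ is asymptotically sharp. We also characterize the list-decoding radius of every affine-invariant family of positive distance, and show that it can be as small as $1/2+o(1)$ times the distance.
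\end{abstract}

\section{Introduction}
Lifted codes were introduced in \cite{GKS} as locally correctable codes that can be much larger than Reed-Muller (RM) codes. A function $f:\ff_q^m\to\ff_q$ belongs to the lifted Reed-Solomon (RS) code of degree $D$ if its restriction to every line is a polynomial of degree at most $D$. Lifted codes and RM codes are the main examples of affine-invariant codes \cite{KS}. We ask from how many errors such codes can be list decoded when $q$ is fixed and the list size is not allowed to grow with $m$.

For RM codes the answer is the minimum distance. This was proved for $q=2$ and conjectured for all $q$ in \cite{GKZ}, and then established for quadratic polynomials in \cite{Gop}, for prime fields in \cite{BL}, and for all fields in \cite{BB}. For lifted codes, Guo and Kopparty \cite{GK} reached the Johnson radius by embedding the code in an RS code over $\ff_{q^m}$, and noted that RM codes over fixed fields go further. To our knowledge no better radius was known. The recent capacity results for RS codes \cite{BCPZZ} need large characteristic, while in small characteristic the Johnson radius is the true limit for full-length RS codes at infinitely many rates \cite{AGG,Zhu}.

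Our first result is that lifted RS codes have bounded lists up to their designed distance, which differs from the true distance by less than $1/q$ (Theorem~\ref{thm:lift}). They can also be decoded locally up to this radius (Corollary~\ref{cor:local}). We then characterize the list-decoding radius of every affine-invariant family of positive distance (Theorem~\ref{thm:gen}). The characterization shows that the conjecture of \cite{GKZ} does not extend to all such families. For the codes defined by the lines of an affine geometry of odd nonprime order, the radius is smaller than the distance, and the ratio tends to $1/2$ as the characteristic grows (Theorem~\ref{thm:half}).

Besides \cite{GK}, the work closest to ours is that of Bhowmick and Lovett \cite{BL}. We take two ideas from it. One is to replace the received word by a function of a few codewords, as was also done in \cite{Gop}. The other is to compare a codeword with a function of fewer variables, which they do for RM codes by a generalized Schwartz-Zippel lemma. Their proof links these two steps by higher-order Fourier analysis. We link them by an elementary sampling argument, and we replace the Schwartz-Zippel lemma by a BCH-type argument in which the locators form clusters.

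Our benchmark is the Johnson bound: a $q$-ary code of relative distance $\delta\le 1-1/q$ has bounded lists at every radius below
$J_q(\delta)=(1-\frac1q)\big(1-\sqrt{1-q\delta/(q-1)}\big)$.
For small $\delta$ this is about $\delta/2$.

\section{The lifting construction}
We recall the construction of \cite{GKS} and fix our terms. Let $p$ be the characteristic of $\ff_q$. For functions $f,g$ on $\ff_q^m$, let $\Delta(f,g)$ be the fraction of points at which they differ.

A family $\cC=(C_m)_{m\ge1}$ is \emph{affine-invariant} if each $C_m$ is an additive group of functions $\ff_q^m\to\ff_q$, and $f\circ A\in C_l$ for every $f\in C_m$ and every affine map $A:\ff_q^l\to\ff_q^m$. We assume that some codeword is not constant. The \emph{distance} $\delta(\cC)$ is the infimum of $\Delta(f,0)$ over the nonzero words of all the $C_m$. Put
$$
N(\tau)=\sup_{m,\,y}\big|\{f\in C_m:\Delta(f,y)\le\tau\}\big|,
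$$
where $y$ ranges over all functions $\ff_q^m\to\ff_q$. The \emph{list-decoding radius} is $\lambda(\cC)=\sup\{\tau:N(\tau)<\infty\}$. Clearly $\lambda(\cC)\ge\delta(\cC)/2$.

For $0\le D\le q-2$, let $L_m(D)$ be the set of $f:\ff_q^m\to\ff_q$ such that, for all $x,w\in\ff_q^m$, the function $t\mapsto f(x+tw)$ is a polynomial of degree at most $D$. For $D\ge1$ these codes form an affine-invariant family $\cL(D)$. A polynomial in $x_1$ with $D$ roots shows that
\begin{equation}\label{eq:up}
\delta(\cL(D))\le 1-D/q.
\end{equation}
If $D<q-q/p$, then $L_m(D)$ is the RM code of degree $D$ \cite{FS}. For larger $D$ it can be much bigger.

\begin{example}
Let $q=256$ and $D=128$. On a line, $x_1^{128}x_2^{128}$ is a combination of $1$, $t^{128}$ and $t^{256}=t$, so it is a codeword. Any RM code containing it has distance less than $1/256$. Thus the theorem on RM codes gives almost nothing for $\cL(128)$, whose distance is about $1/2$.
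\end{example}

We need one more parameter. Write a point of $\ff_q^{k+j}$ as $(u,v)$ with $u\in\ff_q^k$ and $v\in\ff_q^j$, and call the sets $\{u\}\times\ff_q^j$ \emph{fibers}. A function \emph{depends on $v$} if it is nonconstant on at least one fiber. The \emph{fiber distance} of $\cC$ is
\begin{equation}\label{eq:rho}
\rho(\cC)=\inf\ \Pr_{u,v}\,[f(u,v)\ne y(u)],
\end{equation}
where the infimum is over all $k\ge0$ and $j\ge1$, all $f\in C_{k+j}$ that depend on $v$, and all functions $y:\ff_q^k\to\ff_q$. The function $y$ need not be a codeword. Taking $k=0$ and $y=0$ gives $\rho(\cC)\le\delta(\cC)$.

\section{Lifted $q$-ary codes}
In this section we bound the fiber distance of a lifted code by means of its zeros. This leads to the following theorem.

\smallskip
\begin{theorem}\label{thm:lift}
For every $q$ there is a constant $c$ such that the following holds for $1\le D\le q-2$, $0<\eps<1$ and all $m$. Every Hamming ball of relative radius
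$$
1-\frac{D}{q-1}-\eps
$$
contains at most $\exp((2/\eps)^c)$ words of $L_m(D)$. In particular,
$\lambda(\cL(D))>\delta(\cL(D))-1/q$.
\end{theorem}

\smallskip
Table~\ref{tab} compares this radius with the Johnson radius. The proof, given at the end of the section, combines Lemmas~\ref{lem:zeros} and~\ref{lem:fiber} with the general result of Section~\ref{sec:gen}. Put
$$
r=q-1-D,\qquad T=r(1+q+\dots+q^{m-1}).
$$
The first lemma is a version of the embedding of \cite{GK}, with the locators taken in an arbitrary field.

\begin{table}[t]
\caption{Relative radii for some lifted codes (rounded)}\label{tab}
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$q$ & $D$ & $1-D/q$ & $J_q(1-D/q)$ & Theorem~\ref{thm:lift}\\
\midrule
81 & 54 & 0.333 & 0.184 & 0.325\\
256 & 128 & 0.500 & 0.293 & 0.498\\
256 & 192 & 0.250 & 0.134 & 0.247\\
256 & 224 & 0.125 & 0.065 & 0.122\\
\bottomrule
\end{tabular}
\end{table}

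\begin{lemma}\label{lem:zeros}
Let $0\le D\le q-2$, let $K$ be a field containing $\ff_q$, and let $\varphi:\ff_q^m\to K$ be $\ff_q$-linear. Then every $f\in L_m(D)$ satisfies
$$
\sum_{x\in\ff_q^m}f(x)\varphi(x)^t=0\qquad(0\le t<T).
$$
\end{lemma}
\begin{IEEEproof}
Write $t=\sum_{i=0}^{m-1}t_iq^i$ in base $q$. Since $t<T$, some digit $t_a$ is at most $r-1$. For linear forms $\ell_0,\dots,\ell_{m-1}$ put
$$
\Phi=\sum_x f(x)\prod_{i=0}^{m-1}\ell_i(x)^{t_i}.
$$
This is a polynomial in the $m^2$ coefficients of the forms, of degree at most $q-1$ in each.

Suppose first that the coefficients lie in $\ff_q$. The $m-1$ forms other than $\ell_a$ have a common zero $w\ne0$ in $\ff_q^m$. On each line with direction $w$, the summand is a polynomial of degree at most $D+t_a\le q-2$, so its values add up to zero. Hence $\Phi$ vanishes on $\ff_q^{m^2}$, and therefore it is the zero polynomial.

Each map $x\mapsto\varphi(x)^{q^i}$ is a linear form with coefficients in $K$. Substituting it for $\ell_i$ proves the lemma.
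\end{IEEEproof}

\smallskip
For $K=\ff_{q^m}$ and $\varphi$ bijective, the lemma places $L_m(D)$ in an extended BCH code of designed distance $T+1$. The freedom in the choice of $K$ lets us make the locators of each fiber close to one another. Then a function that is constant on the fibers has syndromes close to zero, and the BCH argument survives its subtraction.

\begin{lemma}\label{lem:fiber}
Let $m=k+j$, let $f\in L_m(D)$ depend on $v$, and let $y:\ff_q^k\to\ff_q$ be arbitrary. Then $f(u,v)\ne y(u)$ for at least $T+1$ points $(u,v)$.
\end{lemma}
\begin{IEEEproof}
We may assume that $y(u)$ is a most frequent value of $f$ on the fiber of $u$. Then $e(u,v)=f(u,v)-y(u)$ has a zero in every fiber. Its support $E$ is nonempty because $f$ depends on $v$. Suppose that $|E|\le T$.

Choose injective $\ff_q$-linear maps $\alpha:\ff_q^k\to\ff_{q^m}$ and $\beta:\ff_q^j\to\ff_{q^m}$. Let $z$ be an indeterminate, $K=\ff_{q^m}(z)$, and
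$$
\varphi(u,v)=\alpha(u)+z\beta(v).
$$
Fix $x_0\in E$ and put
$$
\sigma(X)=\prod_{x\in E\setminus\{x_0\}}(X-\varphi(x))\in\ff_{q^m}[z][X].
$$
Since $\deg\sigma<T$, Lemma~\ref{lem:zeros} gives $\sum_xf(x)\sigma(\varphi(x))=0$. Therefore
\begin{equation}\label{eq:syn}
e(x_0)\sigma(\varphi(x_0))=-\sum_u y(u)\sum_v\sigma(\alpha(u)+z\beta(v)).
\end{equation}
Lemma~\ref{lem:zeros}, applied to the constant $1\in L_j(0)$, shows that $\sum_v\beta(v)^i=0$ for $0\le i<q^j-1$. Expanding $\sigma$ around $\alpha(u)$, we see that each inner sum in \eqref{eq:syn} is divisible by $z^{q^j-1}$.

On the left side, the factor $\varphi(x_0)-\varphi(x)$ is divisible by $z$ exactly once if $x$ is in the fiber of $x_0$, and is prime to $z$ otherwise. That fiber contains a zero of $e$, so it contains at most $q^j-2$ points of $E\setminus\{x_0\}$. Hence the left side is not divisible by $z^{q^j-1}$, a contradiction.
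\end{IEEEproof}

\smallskip
Since $r\le q-1$, we have $T+1\ge rq^m/(q-1)$. This gives the following statement.

\begin{proposition}\label{prop:rho}
For $1\le D\le q-2$,
$$
\delta(\cL(D))\ge\rho(\cL(D))\ge 1-\frac{D}{q-1}.
$$
\end{proposition}

\smallskip
{\em Remark 1:} The list size in Theorem~\ref{thm:lift} cannot be polynomial in $q$. By \cite[Theorem 1.1]{AGG}, for $q=4^{4t}$ the full-length RS code of rate $9/16$ has $q^{\Omega(\log q)}$ words in a ball of relative radius $1/4+o(1)$. This code is $L_1(D)$ with $D=9q/16-1$, for which $1-D/(q-1)>7/16$.

{\em Remark 2:} We have not optimized the dependence on $\eps$. We do not know whether a bound polynomial in $1/\eps$ holds for fixed $q$.

\smallskip
It remains to deduce the theorem.
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lift}]
By Proposition~\ref{prop:rho}, the family $\cL(D)$ has positive distance and fiber distance at least $1-D/(q-1)$. The bound on the list size follows from Theorem~\ref{thm:gen}(a) below, on taking the largest constant over $1\le D\le q-2$. By \eqref{eq:up}, the distance exceeds $1-D/(q-1)$ by at most $D/(q(q-1))<1/q$.
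\end{IEEEproof}

\section{Affine-Invariant Codes}\label{sec:gen}
We now show that the fiber distance governs list decoding for every affine-invariant family, and then compare it with the minimum distance.

\subsection{Notation}
Throughout this section $\cC$ is an affine-invariant family with $\delta=\delta(\cC)>0$, and $\rho=\rho(\cC)$.

\begin{theorem}\label{thm:gen}
We have $\lambda(\cC)=\rho$. More precisely:

(a) There is a constant $c=c(q,\delta)$ such that $N(\rho-\eps)\le\exp((2/\eps)^c)$ for $0<\eps\le\rho$.

(b) If $\tau>\rho$, then for all large $m$ some ball of relative radius $\tau$ contains $\Omega(q^m)$ words of $C_m$.
\end{theorem}

\smallskip
For $f:\ff_q^m\to\ff_q$, let $\chi_f(x)\in\mathbb R^{q}$ be the standard basis vector indexed by $f(x)$. We write $|\cdot|$ for the Euclidean norm on $\mathbb R^q$. For maps $h,h':\ff_q^m\to\mathbb R^q$ we put
$$
\langle h,h'\rangle=\E_x\, h(x)\cdot h'(x),\qquad \|h\|^2=\langle h,h\rangle.
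$$
We use repeatedly that a uniformly random affine map sends distinct points to uniform, pairwise independent points.

\subsection{Preliminaries: From codewords to polynomials}
We identify a function with its polynomial of degree less than $q$ in each variable. Put $d=\lceil q^2\ln(1/\delta)\rceil$.

\begin{lemma}\label{lem:deg}
Every $f\in C_m$ has total degree at most $d$. Consequently $|C_s|\le q^{(s+1)^d}$ for all $s$.
\end{lemma}
\begin{IEEEproof}
Let $I$ be the set of variables in some monomial of $f$. For each $i\notin I$ replace $f$ by $f|_{x_i=0}$, and for each $i\in I$ replace $f$ by $f-f|_{x_i=0}$. These operations preserve $C_m$. The result is the sum of the terms of $f$ whose set of variables is exactly $I$. It is nonzero, and it vanishes whenever $x_i=0$ for some $i\in I$. Hence $\delta\le(1-1/q)^{|I|}$, so $|I|\le q\ln(1/\delta)$ and the monomial has degree at most $d$.
\end{IEEEproof}

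\smallskip
The next lemma is a partition result of the kind proved by Cohen and Tal \cite{CT}. A proof is included in Appendix~\ref{app:part}.

\begin{lemma}\label{lem:part}
For all $t,d,k\ge1$ there is an integer $M\le(2dtk)^{(d+1)!}$ with the following property. Given $t$ polynomials of degree at most $d$ on $\ff_q^M$, the space $\ff_q^M$ can be partitioned into affine subspaces of dimension $k$ on each of which all the polynomials are constant.
\end{lemma}

\subsection{The case $\tau<\rho$}
We prove part (a). The plan is to restrict the code to small random subspaces on which the received word is constant along the fibers. By \eqref{eq:rho}, a word of the list must then often be constant along the fibers as well, and we show that few codewords can behave in this way.

Let $\kappa=\lceil64/\eps^2\rceil$ and $\gamma=\delta\eps^2/64$, and let $k$ be the least integer with $q^{k}\ge2/\gamma$. Let $M$ be given by Lemma~\ref{lem:part} for $t=\kappa q^k$, and put $s=M+2k$. Fix $m$ and $y$, and suppose that the list
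$$
S=\{f\in C_m:\Delta(f,y)\le\rho-\eps\}
$$
is nonempty. We will show that
\begin{equation}\label{eq:goal}
|S|\le 32\,\eps^{-2}\,|C_s|.
\end{equation}
For fixed $q$ and $\delta$, the number $s$ is bounded by a power of $2/\eps$. So \eqref{eq:goal} and Lemma~\ref{lem:deg} imply (a).

\smallskip
{\em Step 1: A simpler received word.}
Draw $g_1,\dots,g_\kappa$ independently and uniformly from $S$. Let $y'(x)$ be the most frequent of the values $g_i(x)$, with ties broken by a fixed order on $\ff_q$. Let $\theta(x)$ be the average of $\chi_f(x)$ over $f\in S$, and let $\hat\theta(x)$ be the average of the $\chi_{g_i}(x)$. Then $\E|\hat\theta(x)-\theta(x)|^2\le1/\kappa$. Since $y'(x)$ indexes a largest coordinate of $\hat\theta(x)$,
$$
\theta(x)_{y(x)}-\theta(x)_{y'(x)}\le2|\hat\theta(x)-\theta(x)|.
$$
Averaging over $x$ and over the sample, we can fix $g_1,\dots,g_\kappa$ so that
$$
\E_{f\in S}\Delta(f,y')\le\rho-\eps+2/\sqrt\kappa\le\rho-3\eps/4.
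$$
By Markov's inequality, the set
$$
S'=\{f\in S:\Delta(f,y')\le\rho-\eps/2\}
$$
has size at least $\eps|S|/4$.

\smallskip
{\em Step 2: Random subspaces.}
For each affine map $A:\ff_q^k\times\ff_q^M\to\ff_q^m$, apply Lemma~\ref{lem:part} to the $\kappa q^k$ polynomials
$$
z\mapsto g_i(A(u,z)),\qquad 1\le i\le\kappa,\ u\in\ff_q^k,
$$
and fix one resulting partition of $\ff_q^M$.

Now choose $A$, $u\in\ff_q^k$ and $z\in\ff_q^M$ independently and uniformly. Let $Z$ be the part containing $z$ in the partition attached to $A$, and choose $z'$ uniformly from $Z$. Put
$$
x=A(u,z),\qquad x'=A(u,z').
$$
The point $x$ is uniform on $\ff_q^m$. Given $A$ and $Z$, the variables $u,z,z'$ are independent, and $z,z'$ are uniform on $Z$.

For $f\in C_m$, let $F_f$ be the event that $f\circ A$ is constant on $\{u_0\}\times Z$ for every $u_0\in\ff_q^k$. This event depends only on $A$ and $Z$. After an affine identification of $Z$ with $\ff_q^k$, the restriction of $f\circ A$ to $\ff_q^k\times Z$ is a word of $C_{2k}$. The restriction of $y'\circ A$ depends only on the first component, by the choice of the partition. If $F_f$ fails, then \eqref{eq:rho} shows that these two restrictions are at distance at least $\rho$. Hence $\Delta(f,y')\ge\rho(1-\Pr F_f)$, and
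\begin{equation}\label{eq:flat}
\Pr F_f\ge\eps/2\qquad(f\in S').
\end{equation}

For $a,b\in\ff_q^m$ define
$$
w(a,b)=q^{2m}\Pr[x=a,\ x'=b,\ z\ne z'].
$$
Then $w\ge0$ and $\E_{a,b}w(a,b)\le1$. Given $A$, each of the fewer than $q^{2M}$ possible pairs $(z,z')$ with $z\ne z'$ has probability at most $q^{-M}$. For each fixed such pair and each $u$, we have $\Pr_A[A(u,z)=a,\ A(u,z')=b]=q^{-2m}$. Therefore $w\le q^M$, and so
\begin{equation}\label{eq:w2}
\E_{a,b}w(a,b)^2\le q^M.
\end{equation}
Let $W$ be the linear operator $(Wh)(a)=\E_b\,w(a,b)h(b)$ on maps $h:\ff_q^m\to\mathbb R^q$.

\smallskip
{\em Step 3: The operator $W$ separates codewords.}
We claim that if $f\ne g$ are in $C_m$ and $\Pr(F_f\cap F_g)\ge\eps^2/8$, then
\begin{equation}\label{eq:sep}
\|W\chi_f-W\chi_g\|>2\gamma.
\end{equation}
Put $h=\chi_f-\chi_g$. Then $|h(a)|^2$ equals $2$ if $f(a)\ne g(a)$, and $0$ otherwise. Consider
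$$
Q=\E\,h(x)\cdot h(x')=\E_{A,Z,u}\Big|\E_{z'\in Z}h(A(u,z'))\Big|^2.
$$
For fixed $z$, the $q^k$ points $A(u_0,z)$, $u_0\in\ff_q^k$, are uniform and pairwise independent. By Chebyshev's inequality, $f$ and $g$ differ on at least a fraction $\delta/2$ of them, except with probability at most $4/(\delta q^k)\le\eps^2/16$. On the event $F_f\cap F_g$, the inner average in $Q$ equals $h(A(u,z))$. It follows that
$$
Q\ge\Big(\frac{\eps^2}8-\frac{\eps^2}{16}\Big)\cdot\frac\delta2\cdot2=4\gamma.
$$
The event $z=z'$ has probability $q^{-k}$ and contributes at most $2q^{-k}\le\gamma$ to $Q$. The remaining contribution is $\langle h,Wh\rangle$. Thus $3\gamma\le\langle h,Wh\rangle\le\sqrt2\,\|Wh\|$, which gives \eqref{eq:sep}.

\smallskip
{\em Step 4: Counting.}
Let $B:\ff_q^s\to\ff_q^m$ be a uniformly random affine map, and put
$$
H_f(a)=\E_{\xi\in\ff_q^s}w(a,B\xi)\,\chi_f(B\xi).
$$
For a given $B$, the map $H_f$ is determined by the word $f\circ B\in C_s$. By pairwise independence and \eqref{eq:w2},
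$$
\E_B\|H_f-W\chi_f\|^2\le q^{M-s}=q^{-2k}\le\gamma^2/4.
$$
By Markov's inequality we can fix $B$ so that the set $S''$ of words $f\in S'$ with $\|H_f-W\chi_f\|\le\gamma$ has size at least $|S'|/2$.

Suppose that $n\ge4/\eps$ words of $S''$ have the same restriction $f\circ B$. Let $X$ count how many of their events $F_f$ occur. By \eqref{eq:flat}, $\E X\ge n\eps/2\ge2$, so
$$
\E X(X-1)\ge(\E X)^2-\E X\ge n^2\eps^2/8.
$$
Hence two distinct words $f,g$ among them satisfy $\Pr(F_f\cap F_g)\ge\eps^2/8$. But $H_f=H_g$, so $\|W\chi_f-W\chi_g\|\le2\gamma$, contrary to \eqref{eq:sep}.

We conclude that $|S''|\le(4/\eps)|C_s|$. Since $|S|\le(8/\eps)|S''|$, this proves \eqref{eq:goal} and part (a).

\subsection{The case $\tau>\rho$}
Choose $f\in C_{k+j}$ depending on $v$, and a function $y(u)$ at distance at most $\tau$ from it. Let $V\subset\ff_q^j$ be the largest $\ff_q$-subspace such that $f$ is invariant under the translations $v\mapsto v+v_0$, $v_0\in V$. Its codimension $i$ satisfies $1\le i\le j$.

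For $m>k+j$ and a surjective linear map $\Lambda:\ff_q^{m-k}\to\ff_q^j$, the function $f_\Lambda(u,w)=f(u,\Lambda w)$ is in $C_m$ and is at distance at most $\tau$ from $y(u)$. It determines $\Lambda^{-1}(V)$, which is the largest subspace of translations in $w$ that fix it. Every subspace of codimension $i$ in $\ff_q^{m-k}$ arises in this way, and there are at least $q^{m-k-j}$ of them. This proves part (b) and completes the proof of Theorem~\ref{thm:gen}.

\subsection{Radius and minimum distance}
By Theorem~\ref{thm:gen}, a family has bounded lists up to its distance exactly when $\rho=\delta$. The known result for RM codes is a special case.

\begin{example}
Let $f$ be an RM codeword that depends on $v$. In a lexicographic order with the $v$-variables first, the leading monomial $\prod x_i^{a_i}$ of $f-y(u)$ involves $v$, so it is a monomial of $f$. By the Schwartz-Zippel bound in its leading-monomial form, $f-y$ has relative weight at least $\prod(1-a_i/q)$. This is also the weight of a codeword, namely a product of $a_i$ distinct linear factors in each $x_i$. Hence $\rho=\delta$, and we recover the radius found in \cite{BL,BB}.
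\end{example}

Equality fails for lifted codes. The code $L_m(q-2)$ consists of the functions whose sum over every line is zero.

\begin{theorem}\label{thm:half}
Let $p$ be odd, let $q\ne p$, and let $\cC=\cL(q-2)$. Then
$$
\frac1{q-1}\le\lambda(\cC)\le\frac{1+1/p}{q}<\frac{2(1-1/p)}{q-1}\le\delta(\cC)\le\frac2q.
$$
In particular, $\lambda/\delta\to1/2$ and $q(\delta-\lambda)\to1$ as $p\to\infty$.
\end{theorem}
\begin{IEEEproof}
The outer inequalities are Theorem~\ref{thm:lift} and \eqref{eq:up}, and the strict one holds because $p\ge3$.

The lower bound on $\delta$ is that of Bagchi and Inamdar \cite{BI}; here is a short proof. Applying an $\ff_p$-linear functional to the values, we may assume that the nonzero codeword $f$ is $\ff_p$-valued. Let $\omega$ be its weight, let $P$ be a point of its support, and let $n=(q^m-1)/(q-1)$ be the number of lines through $P$. Each of these lines contains another point of the support. If each contains at least two more, then $\omega\ge2n+1$.

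Otherwise some point $P'$ has $f(P')=-f(P)$, and we may scale $f$ so that $f(P)=1$. Represent the values by the integers $0,\dots,p-1$. Their sum on each line through $P$ is at least $p$, so their total is at least $1+n(p-1)$. The same holds for $-f$, using $P'$. Adding the two totals gives $p\omega\ge2+2n(p-1)$. In both cases $\omega\ge2(1-1/p)q^m/(q-1)$.

For the upper bound on $\lambda$ we use a well-known kind of codeword, the difference of a blocking set and a line; see \cite{LSV}. Let $\Tr:\ff_q\to\ff_p$ be the trace. The set of slopes
$$
\Sigma=\{\Tr(x)/x:x\ne0\}=\{0\}\cup\{1/x:\Tr(x)=1\}
$$
has $q/p+1$ elements. Let $\Gamma\subset PG(2,q)$ consist of the graph of $\Tr$ and the points at infinity with slopes in $\Sigma$.

Every line meets $\Gamma$ in $1\pmod p$ points. Indeed, a line of slope $a$ meets the graph exactly once if $a\notin\Sigma$. If $a\in\Sigma$, then $x\mapsto\Tr(x)-ax$ has a nontrivial kernel, so the line meets the graph in a multiple of $p$ points and contains one point of $\Gamma$ at infinity. A vertical line meets $\Gamma$ once, and the line at infinity meets it $q/p+1$ times.

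Fix $P\in\Gamma$ and put $E=\Gamma\setminus\{P\}$, so $|E|=q+q/p$. A line through $P$ that meets $E$ does so in at least $p$ points. Hence one of the $q+1$ lines through $P$ misses $E$. Choose new affine coordinates $(u,v)$ in which this line is at infinity and $P$ is the common point of the lines $u=\mathrm{const}$.

Modulo $p$, the set $E$ has $0$ points on each line $u=\mathrm{const}$ and $1$ point on every other affine line. The same is true of the line $u=0$. Therefore
$$
f=\mathbf 1_E-\mathbf 1_{\{u=0\}}\in L_2(q-2).
$$
This word depends on $v$, since $q$ does not divide $|E|$. It differs from $y(u)=-\mathbf 1_{\{u=0\}}$ in $q+q/p$ points. Thus $\lambda=\rho\le(1+1/p)/q$.
\end{IEEEproof}

\smallskip
Theorem~\ref{thm:half} shows that the loss $1/q$ in Theorem~\ref{thm:lift} cannot be replaced by $c_0/q$ with a constant $c_0<1$. It also shows that the trivial bound $\lambda\ge\delta/2$ is asymptotically best possible for affine-invariant families. We do not have a closed formula for $\rho(\cL(D))$ in general.

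\subsection{Local list decoding}
Bounded lists yield a local decoder by the method of \cite{STV,GKZ}. For fixed $q$, this extends the local list decoder of \cite{GK} beyond the Johnson radius. The proof is in Appendix~\ref{app:local}.

\begin{corollary}\label{cor:local}
Fix $q$, $1\le D\le q-2$ and $\eps>0$, and let $\tau=1-D/(q-1)-\eps$. There is a randomized algorithm that outputs $O(1)$ randomized procedures, each making $O(1)$ queries to a received word $y$, with the following property. For every $f\in L_m(D)$ with $\Delta(f,y)\le\tau$, with probability at least $2/3$ one of the procedures, on every input $x$, returns $f(x)$ with probability at least $3/4$. The constants do not depend on $m$.
\end{corollary}

\appendices

\section{Proof of Lemma \ref{lem:part}}\label{app:part}
We use Chevalley's theorem: forms of positive degree over $\ff_q$ have a nonzero common zero if the number of variables exceeds the sum of their degrees.

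Put $M_0=k$ and $M_i=2itM_{i-1}^{\,i}$ for $1\le i\le d$. Induction gives $M_i\le(2dtk)^{(i+1)!}$. We show, by induction on $i$, that the required partition exists for $t$ polynomials of degree at most $i$ on $\ff_q^{M_i}$. For $i=0$ we take the whole space.

Let $i\ge1$ and $n=M_{i-1}$, and let $H_1,\dots,H_t$ be the homogeneous parts of degree $i$ of the given polynomials. We construct independent vectors $w_1,\dots,w_n$ such that every $H_l(a_1w_1+\dots+a_nw_n)$ is the zero polynomial in $a_1,\dots,a_n$.

Suppose that $w_1,\dots,w_b$ have been found, where $0\le b<n$, and let $w$ be an unknown vector in a fixed complement of their span. As a form in $a_1,\dots,a_b,a$, the polynomial
$$
H_l(a_1w_1+\dots+a_bw_b+aw)
$$
has at most $n^i$ coefficients. Those belonging to monomials without $a$ already vanish. Each of the others is zero or a form in $w$ of degree between $1$ and $i$. Over all $l$, the sum of these degrees is at most $itn^i<M_i-b$. Chevalley's theorem gives a nonzero solution, which we take as $w_{b+1}$.

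On each coset of the span of $w_1,\dots,w_n$, the given polynomials have degree at most $i-1$. Applying the induction hypothesis to each coset finishes the proof.

\section{Proof of Corollary \ref{cor:local}}\label{app:local}
Put $N_0=N(\tau+\eps/2)$, which is finite by Theorem~\ref{thm:lift}, and let $\delta=\delta(\cL(D))$. Choose $s$ so that
\begin{equation}\label{eq:s}
\frac1{\eps^2q^{s+1}}+\frac{N_0}{\delta q^s}\le\frac1{12q}.
\end{equation}
The algorithm picks a uniformly random affine map $A:\ff_q^s\to\ff_q^m$ and defines a procedure $P_a$ for each $a\in L_s(D)$. On input $x$, the procedure forms the affine map
$$
B(\xi,t)=A(\xi)+t(x-A(0)),\qquad(\xi,t)\in\ff_q^{s}\times\ff_q,
$$
queries $y\circ B$, and lists the words $g\in L_{s+1}(D)$ within distance $\tau+\eps/2$ of it. If exactly one of them satisfies $g(\cdot,0)=a$, it returns $g(0,1)$. Otherwise it returns $0$.

Let $\Delta(f,y)\le\tau$ and $a=f\circ A$. If $x$ is uniform, then $B$ is a uniformly random affine map. By Chebyshev's inequality, $f\circ B$ is on the list except with probability at most $1/(\eps^2q^{s+1})$.

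It remains to bound the probability that another word of the list agrees with $f\circ B$ on the hyperplane $t=0$. Composing $B$ with a random invertible affine map of $\ff_q^{s+1}$ does not change its distribution. We may therefore regard this hyperplane as uniformly random and independent of $f\circ B$ and the list.

The events that two distinct points lie on a random affine hyperplane have probability $1/q$ each and are negatively correlated. By Chebyshev's inequality, the hyperplane misses a given set of at least $\delta q^{s+1}$ points with probability at most $1/(\delta q^s)$. A union bound over the list and \eqref{eq:s} give $\Pr_{A,x}[P_a(x)\ne f(x)]\le1/(12q)$.

Thus, with probability at least $2/3$ over $A$, the procedure $P_a$ is wrong on at most a fraction $1/(4q)$ of the inputs. To recover $f(x)$ for an arbitrary $x$, choose $w\in\ff_q^m$ uniformly, run $P_a$ at $x+tw$ for $D+1$ nonzero values of $t$, and interpolate to $t=0$. Each of these points is uniform, so the result is wrong with probability at most $(D+1)/(4q)<1/4$.

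\end{document}
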